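\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\lcm}{\mathrm{lcm}}

\begin{document}

\title{Symmetric Products and James Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study James's problem of finding the least positive degree $k(m,n)$ of a symmetric map $(S^n)^m\to S^n$, where $n=2t+1$. Away from the prime $2$, we show that $k(m,n)$ is a multiple of $\lcm(1,\dots,m)^t$ and a divisor of $\lcm(1,\dots,m)^{t+1}$. This determines its odd part up to a factor bounded independently of the sphere. At each odd prime $p$ both bounds are attained, so the classical $K$-theory bound is not sharp, and we find the exact $p$-adic valuation for all $m<p^2$. The upper bound rests on a desuspension theorem for stunted symmetric products, which extends a property of the barycenter spaces of spheres.
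\end{abstract}

\maketitle

\section{Introduction}

A map $(S^n)^m\to S^n$ is \emph{symmetric} if it is unchanged by permutations of its variables, that is, if it factors through the symmetric product $\SP^m(S^n)$. Its degree in any one variable is called its type or \emph{James number}. James \cite{james} showed that for $m\geq2$ the type is zero when $n$ is even, and that nonzero types exist when $n$ is odd. The problem is to find them. For $n=2t+1$ they form an ideal of $\Z$, whose positive generator we denote by $k(m,n)$.

James, Thomas, Toda and Whitehead \cite{jttw} solved the case $m=2$. Their answer, which is $2^t$ or $2^{t+1}$ according to $t$ mod $4$, comes from identifying the symmetric join of two copies of $S^{n-1}$ with $\Sigma^n\R P^{n-1}$. Ucci studied the next cases \cite{ucci1,ucci2,ucci3}. The $K$-theory methods of Ucci and Landweber \cite{landweber} give the lower bound
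\begin{equation}\label{classical}
\lcm(1,\dots,m)^t\ \big|\ k(m,2t+1).
\end{equation}

Barycenter spaces govern the problem for all $m$. Kallel and Karoui \cite{kk} show that $\SP^m(D^n)$ is the cone on the $m$-th symmetric join of $S^{n-1}$, and that this join has the homotopy type of the barycenter space $\mathcal B_m(S^{n-1})$. Thus $\SP^m(S^n)$ is obtained from $\SP^{m-1}(S^n)$ by coning off $\mathcal B_m(S^{n-1})$. Building on Snaith and Ucci \cite{su}, they also prove that
\begin{equation}\label{bary}
\mathcal B_m(S^{n-1})\simeq\Sigma^nQ_{m,n-1},
\end{equation}
where $Q_{m,n-1}$ is a quotient of a sphere of dimension $n(m-1)-1$. By the exponent theorem for spheres, each attaching map is therefore killed at an odd prime $p$ by a factor $p^t$. This bounds the $p$-adic valuation $\nu_pk(m,n)$ by $(m-1)t$, whereas (\ref{classical}) is logarithmic in $m$.

Our aim is to find the true size of $k(m,n)$, one prime at a time. Throughout, $n=2t+1\geq3$. The main result is the following.

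\begin{theorem}\label{main1}
Let $p$ be a prime and $p^r\le m<p^{r+1}$. If $p$ is odd, then
$$rt\ \le\ \nu_pk(m,n)\ \le\ r(t+1).$$
If $p=2$, then $rt\le\nu_2k(m,n)\le r\lceil 3(t+1)/2\rceil+2$.
\end{theorem}

One might expect (\ref{classical}) to be an equality at odd primes. It is not, and we can say exactly where it first fails.

\begin{theorem}\label{main2}
For every odd prime $p$ and every $t\geq1$,
$$\nu_pk(m,n)=\begin{cases}t,&p\le m\le p(p-1),\\ t+1,&p(p-1)<m<p^2.\end{cases}$$
\end{theorem}

The failure grows as $m$ approaches higher powers of $p$, until the upper bound of Theorem \ref{main1} is reached.

\begin{theorem}\label{main3}
Let $p$ be odd and $1\le c\le r$. If $t$ is large enough in terms of $p$ and $r$, then
$$\nu_pk(m,n)\geq rt+c\qquad\text{for all } m\geq p^{r+1}-(p-1)p^{r-c}.$$
In particular, for such $t$ we have $\nu_pk(m,n)=r(t+1)$ when $p^{r+1}-p<m<p^{r+1}$.
\end{theorem}

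The upper bounds come from a version of (\ref{bary}) that treats a whole block of layers at once.

\begin{theorem}\label{main4}
Let $1\le a\le b$ and $C=\SP^b(S^n)/\SP^{a-1}(S^n)$.
\begin{enumerate}
\item[(i)] If $b<2a$, then $C$ has the homotopy type of an $n$-fold suspension.
\item[(ii)] If $p$ is an odd prime and $b<pa$, then after $p$-completion $\Sigma C$ is a retract of an $n$-fold suspension.
\end{enumerate}
\end{theorem}

Here are some consequences.

\begin{corollary}\ \\
(a) The odd part of $k(m,n)/\lcm(1,\dots,m)^t$ divides $\lcm(1,\dots,m)$ and involves only primes with $p(p-1)<m$.\\
(b) The odd part of $k(m,n)$ is $3^t$ for $m=3,4$, is $15^t$ for $m=5,6$, and is $3\cdot105^t$ for $m=7,8$.\\
(c) Let $Y$ be a complex of dimension at most $n+2m-1$ and let $y\in H^n(Y;\Z)$. Then $k(m,n)y$ is induced by a map $Y\to S^n$.
\end{corollary}

Parts (a) and (b) restate Theorems \ref{main1} and \ref{main2}. Part (c), a quantitative form of a theorem of Serre, holds because $\SP^m(S^n)\to K(\Z,n)$ is $(n+2m-1)$-connected, by the connectivity theorem of \cite{kk}.

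These results stop short of a formula for all $m$. At an odd prime with $m\geq p^2$ there can remain a gap of at most $r$ in the valuation, and at $2$ the gap grows with $t$. See Remark \ref{open}.

We use the exponent theory of spheres, the description of bounded symmetric powers by $E_n$-cells \cite{km,gkrw}, and the familiar splitting of $p$-adic suspensions into eigenspaces. The bound (\ref{classical}) is reproved in \S\ref{characters} because we need a refinement of its proof. No novelty is claimed for it, or for the case $m=p$ of Theorem \ref{main2}.

\section{Notations and Definitions}

We write $X_m=\SP^m(S^n)$, so that $X_1=S^n$ and $X_\infty=K(\Z,n)$, and we let $\iota$ be the fundamental class. Restriction $H^n(X_m)\to H^n(X_1)$ is an isomorphism. The \emph{degree} of a map from $X_m$ to $S^n$, or to $\Omega^2S^{n+2}$, is its degree on $X_1$. We write $Y\langle j\rangle$ for the $j$-connected cover of $Y$, and $E^2$ for the double suspension.

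\begin{lemma}\label{local}
An integer $k$ is the degree of a map $X_m\to S^n$ if and only if, for each prime $p$, it is the degree of a map from $X_m$ to the $p$-completion of $S^n$.
\end{lemma}

\begin{proof}
The groups $\pi_iS^n$, $i>n$, are finite. Hence $S^n\to K(\Z,n)$ is the fibre product, over all $p$, of the pullbacks to $K(\Z,n)$ of its $p$-completions. So $k\iota$ lifts to $S^n$ if and only if it lifts to each factor.
\end{proof}

The degrees realized at $p$ are closed under multiplication by $\Z_p$, and $\nu_pk(m,n)$ is their least valuation. \emph{From now on a prime $p$ is fixed, and spheres that occur as targets are $p$-completed.}

\medskip\noindent{\sc Cohomology.} Let $p$ be odd. The algebra $H^*(X_\infty;\F_p)$ is free graded commutative on $\iota$ and certain admissible classes $P^I\iota$. Give $P^I\iota$ filtration $p^\ell$, where $\ell$ is the number of reduced powers in $I$, and let filtrations add in products. By Nakaoka \cite{nakaoka}, $H^*(X_b,X_{a-1};\F_p)$ is the subquotient spanned by the monomials of filtration in $[a,b]$.

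The only generator of filtration $1$ is $\iota$, whose square is zero. The generators of filtration $p$ are $P^j\iota$ and $\beta P^j\iota$ for $1\le j\le t$. In particular $X_1\to X_{p-1}$ is a mod $p$ equivalence, so there is a map $X_{p-1}\to S^n$ of degree one.

\medskip\noindent{\sc Exponents.} We use the following published results, in which $j\geq1$.
\begin{enumerate}
\item[(A)] For odd $p$, the $p$-th power map on $\Omega^2S^{2j+1}$ factors through $E^2\colon S^{2j-1}\to\Omega^2S^{2j+1}$ \cite{cmn,neis}.
\item[(B)] For odd $p$, the $p$-th power map on $\Omega(S^3\langle3\rangle)$ is null. This H-space is the Anick space $T^{2p+1}(p)$; see \cite{selick,amelotte}.
\item[(C)] For odd $p$ there is a fibration sequence
$$\Omega^2S^{n+2}\xrightarrow{\ \pi\ }S^n\longrightarrow\mathcal T\xrightarrow{\ h\ }\Omega S^{n+2}$$
in which $\mathcal T$ is an H-space, $h$ is an H-map, and $\pi E^2$ has degree $p$ \cite{ag,gt}.
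\item[(D)] For $p=2$, the fourth power map on $\Omega^2S^{2j+1}$ factors through $E^2$ \cite{theriault}. For even $j$, the squaring map on $\Omega^3S^{2j+1}$ factors through $\Omega E^2$ \cite{richter}.
\end{enumerate}

\begin{lemma}\label{exponent}
If $p$ is odd, the $p^t$-th power map on $\Omega^{n-2}(S^n\langle n\rangle)$ is null. If $p=2$ and $e=\lceil3(t+1)/2\rceil$, the $2^e$-th power map on $\Omega^{n+1}(S^{n+2}\langle n+2\rangle)$ is null.
\end{lemma}

\begin{proof}
By (A), the $p^{t-1}$-th power map on $\Omega^{2t-1}S^{2t+1}$ factors through $\Omega S^3$ by loop maps. Pass to connected covers and apply (B).

At $2$, use (D) to descend from $\Omega^{2j}S^{2j+1}$ to $\Omega^{2j-2}S^{2j-1}$ for $j=t+1,\dots,1$. Each step costs a factor $2$ for even $j$ and $4$ for odd $j$, and the descent ends at $S^1$, whose universal cover is contractible.
\end{proof}

\medskip\noindent{\sc Weights.} For odd $p$, let $\mu\subset\Z_p^\times$ be the group of $(p-1)$-st roots of unity. It acts on the pointed space $T=K(\Z_p,1)$, and $S^1\to T$ is a mod $p$ equivalence. An $\F_p[\mu]$-module is the sum of its parts of \emph{weight} $j\in\Z/(p-1)$, on which $\zeta$ acts as $\zeta^j$. The reduced mod $p$ homology of $T$ has weight $1$.

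\section{Stunted Symmetric Products}

This section proves Theorem \ref{main4}. We work with $\infty$-categories, so all colimits are homotopy colimits.

A \emph{filtered space} is a functor $w\mapsto A_w$ on the ordered set $\N$. Filtered spaces are symmetric monoidal under
$$(A\boxtimes A')_w=\operatorname*{colim}_{i+j\le w}A_i\times A'_j .$$
The unit is the constant point. Hence the category $\mathcal A$ of $E_n$-algebras in filtered spaces is pointed, and its objects have underlying pointed filtered spaces. Let $E(A)$ be the free algebra on a pointed filtered space $A$. The following facts are standard; see \cite{may}, and \cite[\S5.2.3]{lurie} or \cite[\S13]{gkrw} for general monoidal categories.

\begin{enumerate}
\item[(F1)] The levelwise functor $\Omega^n$, from pointed filtered spaces to $\mathcal A$, has a left adjoint $B$ computed by the $n$-fold bar construction. One has $BE(A)=\Sigma^nA$.
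\item[(F2)] $E(A)$ has a natural filtration that starts with $A$ and has further quotients $\mathrm{Conf}_j(\R^n)_+\wedge_{\Sy_j}A^{\wedge j}$, $j\geq2$. Here $(A^{\wedge j})_w$ is the colimit of the spaces $A_{w_1}\wedge\dots\wedge A_{w_j}$ over $\sum w_i\le w$.
\item[(F3)] Every $R\in\mathcal A$ is the realization of its resolution $E^{\bullet+1}R$ by free algebras, and the forgetful functor preserves realizations.
\end{enumerate}

The unit of the adjunction in (F1) gives a natural map $\sigma\colon\Sigma^nR\to BR$. Say that a filtered space is \emph{trivial below $a$} if it is contractible at all levels $w<a$. If $A$ is trivial below $a$, then so is $E(A)$, and $A^{\wedge j}$ is trivial below $ja$.

\begin{lemma}\label{algebra}
There is an $R\in\mathcal A$, trivial below $a$, with $(BR)_b\simeq X_b/X_{a-1}$ for all $b\geq a$.
\end{lemma}

\begin{proof}
Let $N$ be the commutative monoid $\N$, filtered by $N_w=\{0,\dots,w\}$. As a filtered space it is a coproduct of representable functors, so $(N^{\boxtimes j})_w$ is the set of $x\in\N^j$ with $\sum x_i\le w$. Thus level $w$ of its $n$-fold bar construction is $\SP^w$ of the multisimplicial sphere $S^1\wedge\dots\wedge S^1$. That is, $(BN)_w\simeq X_w$, compatibly with the inclusions.

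Let $\tau$ denote restriction to the levels $w<a$. It is symmetric monoidal and commutes with colimits, $E$, $B$ and $\Omega^n$. On pointed objects its left adjoint $\lambda$ is constant extension. Let $\lambda'$ be its left adjoint on algebras. Then $\tau\lambda'\simeq\mathrm{id}$, since this holds on free algebras and both sides preserve realizations. Also $B\lambda'\simeq\lambda B$, since the right adjoints agree.

Take $R$ to be the cofibre in $\mathcal A$ of $\lambda'\tau N\to N$. Then $\tau R$ is trivial, and $(BR)_b$ is the cofibre of $X_{a-1}\to X_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
(i) We claim that $\sigma$ is an equivalence at level $b<2a$ for every algebra that is trivial below $a$. By (F3) it suffices to treat $E(A)$ with $A$ trivial below $a$. In that case $A_b\to E(A)_b$ is an equivalence by (F2), and its $n$-fold suspension is a section of $\sigma$. Applying the claim to Lemma \ref{algebra} gives $C\simeq\Sigma^nR_b$.

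(ii) The pointed category $\mathcal A$ is tensored over pointed spaces. Form the tensor $T\odot R$, on which $\mu$ acts through $T$. Since $B$ and $E$ are left adjoints,
$$B(T\odot R)=T\wedge BR,\qquad T\odot E(A)=E(T\wedge A).$$
We claim that, for every $R$ trivial below $a$ and every $b<pa$, the equivariant map
$$\sigma\colon\Sigma^n(T\odot R)_b\longrightarrow T\wedge(BR)_b$$
is an isomorphism on the weight $1$ part of reduced mod $p$ homology.

Both sides preserve realizations, and the weight $1$ part is a natural summand of the chain complex. So we may again assume $R=E(A)$ with $A$ trivial below $a$. Then $\sigma$ is split by the inclusion of $T\wedge A$ in $E(T\wedge A)$. At level $b$, the cofibre of this inclusion is filtered with quotients
$$\mathrm{Conf}_j(\R^n)_+\wedge_{\Sy_j}\big(T^{\wedge j}\wedge(A^{\wedge j})_b\big),\qquad j\geq2.$$
For $j\geq p$ these are contractible, because $b<pa$. For $2\le j\le p-1$ their reduced homology has weight $j$, which is not $1$ modulo $p-1$. This proves the claim.

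Now take $R$ from Lemma \ref{algebra} and put $L=(T\odot R)_b$. The reduced homology of $T\wedge C$ lies entirely in weight $1$. Using the suspension coordinate, form an integer combination $\varepsilon$ of the self-maps $\zeta\in\mu$ of $\Sigma^nL$ that induces the projection onto weight $1$ in mod $p$ homology. The map
$$\Sigma^nL\longrightarrow\mathrm{Tel}(\varepsilon)\vee\mathrm{Tel}(1-\varepsilon)$$
to the wedge of the two telescopes is a mod $p$ equivalence. After $p$-completion we can therefore map $\mathrm{Tel}(\varepsilon)$ into $\Sigma^nL$, inducing the inclusion of the weight $1$ part. By the claim, the composite with $\sigma$ is an equivalence onto the completion of $T\wedge C$, which is that of $\Sigma C$. So $\sigma$ has a section after $p$-completion.
\end{proof}

\section{Extending Symmetric Maps}

Let $2\le a\le b$, $C=X_b/X_{a-1}$ and $Z=S^{n+2}$. A map $g\colon X_{a-1}\to\Omega^2Z$ extends over $X_b$ if and only if the composite
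$$o(g)\colon\Sigma C\longrightarrow\Sigma^2X_{a-1}\longrightarrow Z$$
is null. The first arrow is a suspension, so $o(g)$ is additive in $g$. Since $H^n(X_b)\to H^n(X_{a-1})$ is onto, $o(g)$ is zero on $H^{n+2}$ and lifts to $Z\langle n+2\rangle$.

\begin{proposition}\label{step}
Let $p$ be odd. If there is a map $X_{a-1}\to S^n$ of degree $d$, then there is a map $X_{pa-1}\to S^n$ of degree $p^{t+1}d$.
\end{proposition}

\begin{proof}
Take $b=pa-1$. Let $g_0$ be the given map and put $g=p^t\cdot E^2g_0$. With $\pi$ as in (C), the map $\pi g$ has degree $p^{t+1}d$. We show that it extends over $X_b$.

\emph{Step 1.} Let $\sigma\colon\Sigma^nL\to\Sigma C$ be the $p$-adic retraction of Theorem \ref{main4}(ii), and let $\omega\colon\Sigma^{n-2}L\to\Omega^2Z$ be the adjoint of $o(E^2g_0)\sigma$. It lifts to the $n$-connected space $\Omega^2(Z\langle n+2\rangle)$, so $\pi\omega$ lifts to $S^n\langle n\rangle$.

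Since $n-2\geq1$, Lemma \ref{exponent} gives $\pi\circ(p^t\omega)=p^t(\pi\omega)=0$. Hence $p^t\omega$ lifts to $\Omega\mathcal T$. In other words, $o(g)\sigma$ factors through the adjoint $\Sigma\mathcal T\to Z$ of $h$. Composing with a section of $\sigma$ shows that $o(g)$ factors through the $p$-completion of $\Sigma\mathcal T$.

\emph{Step 2.} The adjoint $C\to\Omega Z$ of $o(g)$ thus factors through the completed James construction $J\mathcal T\simeq\Omega\Sigma\mathcal T$. As $C$ is finite, it factors through a finite stage $J_i\mathcal T$.

Because $h$ is an H-map, its multiplicative extension $J_i\mathcal T\to\Omega Z$ is homotopic to the iterated product $J_i\mathcal T\to\mathcal T$ followed by $h$. Indeed the two maps agree up to homotopy on $\mathcal T^i$, and $\Sigma\mathcal T^i\to\Sigma J_i\mathcal T$ has a section. So $C\to\Omega Z$ lifts to $\mathcal T$.

\emph{Step 3.} Regard $C$ as $X_b$ with a cone attached along $X_{a-1}$. The map $C\to\Omega Z$ is constant on $X_b$, and on the cone it is the adjoint of $g$. Its lift to $\mathcal T$ sends $X_b$ into the fibre $S^n$ of $h$. By the definition of the connecting map, its restriction to $X_{a-1}$ is $\pi g$, up to an orientation of the cone which affects only the sign of the degree.
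\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main1}]
For odd $p$, start with the degree one map on $X_{p-1}$ and apply Proposition \ref{step} with $a=p,p^2,\dots,p^r$. This gives a map $X_{p^{r+1}-1}\to S^n$ of degree $p^{r(t+1)}$.

For $p=2$, take $b=2a-1$, so that $C\simeq\Sigma^nL$ by Theorem \ref{main4}(i). Then $o(g)$ comes from the group $[L,\Omega^{n+1}(Z\langle n+2\rangle)]$, which is killed by $2^e$ by Lemma \ref{exponent}. So $2^eg$ extends over $X_{2a-1}$.

Starting with $E^2$ on $X_1$, we obtain after $r$ steps a map $X_{2^{r+1}-1}\to\Omega^2Z$ of degree $2^{re}$. Compose it with the map $\Omega^2Z\to S^n$ of degree $4$ given by (D).
\end{proof}

\section{The Case of Few Points}

\begin{proposition}\label{few}
If $p$ is odd and $p\le m\le p(p-1)$, there is a map $X_m\to S^n$ of degree $p^t$.
\end{proposition}

\begin{proof}
First let $m=p$. By (\ref{bary}), the obstruction to extending a map $X_{p-1}\to S^n$ over $X_p$ lies in $[Q_{p,n-1},\Omega^nS^n]$. The space $Q_{p,n-1}$ is connected, so this group is killed by $p^t$ by Lemma \ref{exponent}. Since $S^n$ is an H-space at $p$, composing with the self-map of degree $p^t$ multiplies the obstruction by $p^t$. This gives the required map on $X_p$.

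For larger $m$ we argue equivariantly. Put $S=T\wedge S^{n-1}$ and $X'_w=\SP^w(S)$. The maps $X_w\to X'_w$ are mod $p$ equivalences \cite{dold}, and $\mu$ acts on $X'_w$. It also acts on the completion $\widehat S\simeq S^n$. As $\widehat S$ is an H-space, $\zeta\in\mu$ acts on its homotopy groups as multiplication by $\zeta$.

Let $f\colon X'_p\to\widehat S$ have degree $p^t$. The formal sum $\sum_\zeta\zeta f\zeta^{-1}$ is an equivariant map $X'_p\to\SP^{p-1}(\widehat S)$, and the completion of its target is equivariantly equivalent to $\widehat S$. We get an equivariant map $X'_p\to\widehat S$ of degree $(p-1)p^t$.

The order of $\mu$ is prime to $p$. So the obstructions to extending this map over $X'_m$, equivariantly up to coherent homotopy, lie in the groups $H^{i+1}(X'_m,X'_p;\pi_i\widehat S)^\mu$. These vanish if $H_*(X'_m,X'_p;\F_p)$ has no part of weight $1$.

By Nakaoka's theorem, this homology is dual to the span of the monomials of filtration in $(p,m]$. Suppose such a monomial has $j$ factors. Then $j\neq1$, since no power of $p$ lies in this interval. Its filtration is at least $1+(j-1)p$, so $j\le p-1$. The dual class has weight $j$, which is not $1$ modulo $p-1$. The map therefore extends, and $p-1$ is a unit in $\Z_p$.
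\end{proof}

\section{Characters and Lower Bounds}\label{characters}

In this section $K$ is $p$-complete complex $K$-theory, $u=t+1$, $q=p^r$ with $r\geq1$, and $\kappa=1+q$. Let $P=C_p\wr\dots\wr C_p$ be a Sylow subgroup of $\Sy_q$. It has exponent $q$. By induction on $r$, the proportion of $q$-cycles in $P$ is $(1-1/p)^r$. We write $K_P$ for Borel equivariant $K$-theory, so that $K_P^0(\mathrm{pt})=R(P)\otimes\Z_p$.

Let $\rho=\R^q$ be the permutation representation. For $0\le c\le r$, the group $P$ permutes $p^c$ blocks of size $p^{r-c}$. Let $\rho_c\subset\rho$ consist of the vectors that are constant on these blocks, and let $\bar\rho_c$ be the complement of the diagonal in $\rho_c$. Put
$$V_c=\C\otimes(t\rho\oplus\rho_c)\ \subset\ n\rho\oplus\rho_c .$$

Consider a class $x\in\widetilde K^0(\Sigma X_q)$ with $\psi^\kappa x=\kappa^ux$, whose restriction to $S^{n+1}$ is $k$ times the Bott class. A map $X_q\to S^n$ of degree $k$ provides such a class. There is an equivariant stable splitting
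\begin{equation}\label{split}
(S^n)^q_+\simeq\bigvee_{J\subset\{1,\dots,q\}}(S^n)^{\wedge J}.
\end{equation}
Pull $x$ back to the suspension of the top summand $S^{n\rho}$, and restrict it to $S^{V_0}$. Call the result $x_0\in\widetilde K_P^0(S^{V_0})$.

\begin{lemma}\label{char}
Suppose that the reduction of $x_0$ modulo $p^s$ extends to a class $x_c\in\widetilde K^0_P(S^{V_c};\Z/p^s)$ with $\psi^\kappa x_c=\kappa^ux_c$. Assume either that $s=\infty$, meaning $\Z_p$ coefficients, or that $p$ is odd and
$$s\geq\nu_p|P|+2r+\log_pu.$$
Then $p^{rt+c}$ divides $k$.
\end{lemma}

\begin{proof}
Write $x_0=\chi_0U_0$ and $x_c=\chi U_c$, where $U_0,U_c$ are the Thom classes. Lift $\chi$ to $R(P)\otimes\Z_p$. We estimate the character of $\chi$.

Let $g$ be a $q$-cycle. On the diagonal of $(S^n)^q$, the class $x$ restricts to $qk$ times the Bott class, with trivial action. The summands of (\ref{split}) with $J$ proper and nonempty contribute transfers from subgroups containing no $q$-cycle, and such transfers have character zero at $g$. So the top summand contributes $qk$ at $g$.

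The Euler class of $\C\otimes\bar\rho_c$ has character $\det(1-g)=p^c$ at $g$. The case $c=r$ gives $q^t\chi_0(g)=qk$. Comparing $V_c$ with $V_0$ then gives $p^c\chi(g)\equiv\chi_0(g)$ modulo $p^s$. Therefore
$$\chi(g)-q^{1-t}p^{-c}k\quad\text{has valuation at least }\nu_p|P|.$$

Now let $g$ be any other element of $P$. Since $\kappa\equiv1$ modulo $q$, the operation $\psi^\kappa$ is the identity on $R(P)$. It multiplies $U_c$ by a class whose character at $g$ is $\kappa^{\dim V_c^g}$. Here $\dim_\C V_c^g=u+d$ with $0<d<uq$. Hence $(\kappa^d-1)\chi(g)\equiv0$ modulo $p^s$.

If $s=\infty$ this gives $\chi(g)=0$. Otherwise $\nu_p(\kappa^d-1)=r+\nu_pd\le2r+\log_pu$. In both cases $\chi(g)$ has valuation at least $\nu_p|P|$.

The average of $\chi$ over $P$ lies in $\Z_p$. By the two estimates, so does
$$(1-1/p)^rq^{1-t}p^{-c}k=(p-1)^rp^{-rt-c}k.\qedhere$$
\end{proof}

With $c=0$ and $s=\infty$ the hypothesis holds automatically. This proves (\ref{classical}). It completes the proof of Theorem \ref{main1} and, with Proposition \ref{few}, the first case of Theorem \ref{main2}.

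Let $\Sp$ denote the $K(1)$-local sphere.

\begin{lemma}\label{arrow}
For odd $p$, the $K(1)$-localization of $\Sigma^\infty X_1\to\Sigma^\infty X_p$ is the map $p^t\colon\Sp^n\to\Sp^n$.
\end{lemma}

\begin{proof}
By Nakaoka's theorem, the reduced $p$-adic cohomology of $X_p/X_1$ consists of $t$ copies of $\Z/p$, all in even degrees. So its odd $K$-group vanishes and its reduced even $K$-group has order $p^t$.

It follows that $\widetilde K^0(\Sigma X_p)$ injects into $\widetilde K^0(S^{n+1})=\Z_p$. All its elements therefore satisfy $\psi^\kappa x=\kappa^ux$. By Lemma \ref{char} the image lies in $p^t\Z_p$, and by Proposition \ref{few} it equals $p^t\Z_p$. Counting orders in the long exact sequence gives $\widetilde K^0(X_p)=0$. So the map $X_p\to S^n$ of degree $p^t$ is a $K$-equivalence.
\end{proof}

\section{Punctured Cubes}

Let $p$ be odd and $1\le c\le r$. We show that a map defined on sufficiently many points provides the extension needed in Lemma \ref{char}. All spectra are now $K(1)$-local, and all actions are Borel actions.

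A map $\phi\colon M_0\to M_1$ determines a $q$-dimensional cube $\phi^{\wedge q}$. Its vertex $I\subset\{1,\dots,q\}$ is the smash product with $M_1$ in the positions of $I$ and $M_0$ elsewhere. Let $W(\phi)$ be the colimit of this cube over those proper subsets $I$ that are unions of blocks of size $p^{r-c}$. It carries an action of $P$ and receives a map from the initial vertex $M_0^{\wedge q}$.

The proper nonempty sets of blocks triangulate the unit sphere of $\bar\rho_c$. Hence
\begin{equation}\label{cone}
W(M\to0)\simeq M^{\wedge q}\wedge S^{\bar\rho_c}.
\end{equation}

Let $m\geq pq-(p-1)p^{r-c}$ and let $f\colon X_m\to S^n$ have degree $k$. Denote by $F_0\colon\Sp^{n\rho}\to\Sp^n$ the equivariant map that $f$ induces on the top summand of (\ref{split}). It is $F_0$ that defines the class $x_0$.

\begin{lemma}\label{cube}
The map $F_0$ extends equivariantly over $W(p^t\colon\Sp^n\to\Sp^n)$.
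\end{lemma}

\begin{proof}
For each $I$ used in defining $W$ we have $|I|\le q-p^{r-c}$. So addition of configurations maps $\prod_{i\in I}X_p\times\prod_{i\notin I}X_1$ into $X_m$. These maps are strictly compatible with one another and invariant under permutations. They give an invariant map
$$W(\Sigma^\infty X_{1+}\to\Sigma^\infty X_{p+})\longrightarrow\Sigma^\infty X_m.$$
Follow it by $f$, and precede it by the map induced by the natural splitting $\Sigma^\infty X\to\Sigma^\infty X_+$. Then apply Lemma \ref{arrow}.
\end{proof}

If $p^t\colon\Sp^n\to\Sp^n$ were null, (\ref{cone}) would give the desired extension at once. We show that $p^t$ is close enough to zero, first for $r=1$ and then in general.

\begin{proof}[End of the proof of Theorem \ref{main2}]
Take $r=c=1$ and $m>p(p-1)$. Here the construction is equivariant for all of $\Sy_p$. Write $D_j$ for the $j$-th extended power, and put
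$$Y=W(p^t\colon\Sp^n\to\Sp^n)_{h\Sy_p},\qquad Y_0=W(\Sp^n\to0)_{h\Sy_p}.$$
There is a map $Y\to Y_0$ under $D_p\Sp^n$.

Filtering by $|I|$, the spectrum $W(\phi)_{h\Sy_p}$ has layers $D_{p-i}M_0\wedge D_i(\operatorname{cofibre}\phi)$ for $0\le i<p$. Since $n$ is odd, $D_j\Sp^n=0$ for $2\le j<p$. So only the layers $i=0$ and $i=p-1$ survive.

Put $\ell=n+2(p-1)u-1$. The top layer of $Y_0$ is $\Sp^n\wedge D_{p-1}\Sp^{n+1}=\Sp^{\ell+1}$. The top layer of $Y$ is $\Sp^n\wedge D_{p-1}(\Sp^n/p^t)$. By the same vanishing it has just two cells, attached by a map of degree $(p-1)p^t$. It is thus $\Sp^\ell/p^t$, and it maps to $\Sp^{\ell+1}$ by the pinch map.

The obstruction to extending $F_0$ over $Y_0$ is an element $\omega\in\pi_\ell\Sp^n$. Since $F_0$ extends over $Y$ by Lemma \ref{cube}, the pullback of $\omega$ along the pinch map is zero. So $\omega$ is divisible by $p^t$. But
$$\pi_\ell\Sp^n=\pi_{2(p-1)u-1}\Sp\cong\Z/p^{1+\nu_pu},$$
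and $t\geq1+\nu_p(t+1)$ for all $t\geq1$ and odd $p$. Hence $\omega=0$.

By (\ref{cone}), $F_0$ extends equivariantly over $\Sp^{n\rho\oplus\bar\rho_1}$. Suspend once, restrict to $S^{V_1}$ and pull back the Bott class. Lemma \ref{char} with $s=\infty$ gives $p^{t+1}\mid k$. The reverse inequality for $m<p^2$ is Theorem \ref{main1}.
\end{proof}

For general $r$, let $N_i$ be the fibre of $p^i\colon\Sp\to\Sp$. These spectra form a direct system over $\Sp$.

\begin{lemma}\label{diagonal}
There is an integer $i_0=i_0(q)$ with the following property. If $i\geq si_0$, then the map $N_s\to\Sp$, with trivial actions, lifts $P$-equivariantly through $N_i^{\wedge q}\to\Sp$.
\end{lemma}

\begin{proof}
Let $G_i$ be the cofibre of $N_i^{\wedge q}\to\Sp$, and let $1_i\in\pi_0(G_i^{hP})$ be the class of $\Sp\to G_i$. The lift exists if and only if $1_i$ vanishes on $N_s$, that is, if and only if $1_i$ is divisible by $p^s$.

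The total fibre of the cube $(p^i\colon\Sp\to\Sp)^{\wedge q}$ is $N_i^{\wedge q}$. So $G_i$ is the limit of this cube over the nonempty subsets $I$. Smashing cubes vertex by vertex gives equivariant pairings $G_i\wedge G_j\to G_{i+j}$, under which $1_i\cdot1_j=1_{i+j}$. It is therefore enough to find $i_0$ such that $1_{i_0}$ is divisible by $p$.

We have $\operatorname{colim}N_i\simeq\Sp$, because $\Sp[1/p]$ is $K(1)$-acyclic. Hence $\operatorname{colim}G_i=0$. In the $K(1)$-local category, homotopy fixed points for a finite group agree with homotopy orbits \cite{hsad}, so they commute with colimits. Moreover $N_1$ is a compact object \cite{hstr}. Thus $N_1\to\Sp\to G_i^{hP}$ is null for some $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
There is a map of arrows from $N_t\wedge\Sp^n\to0$ to $p^t\colon\Sp^n\to\Sp^n$. By Lemma \ref{cube} and (\ref{cone}), the composite
$$N_t^{\wedge q}\wedge\Sp^{n\rho}\longrightarrow\Sp^{n\rho}\xrightarrow{\ F_0\ }\Sp^n$$
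extends equivariantly over $N_t^{\wedge q}\wedge\Sp^{n\rho\oplus\bar\rho_c}$.

Put $s=\lfloor t/i_0\rfloor$. By Lemma \ref{diagonal} we may replace $N_t^{\wedge q}$ by $N_s$. The map $N_s\to\Sp$ is dual to the reduction $\Sp\to\Sp/p^s$. So we obtain an equivariant map
$$\Sp^{n\rho\oplus\bar\rho_c}\longrightarrow\Sp^n/p^s$$
that extends the reduction of $F_0$. Suspend once, restrict to $S^{V_c}$ and pull back the Bott class. The result is a class $x_c$ as in Lemma \ref{char}.

Finally, $s$ grows linearly with $t$, whereas Lemma \ref{char} only requires $s\geq\nu_p|P|+2r+\log_p(t+1)$. So $p^{rt+c}\mid k$ for all large $t$. The last assertion follows by taking $c=r$ and using Theorem \ref{main1}.
\end{proof}

\begin{remark}\label{open}
For odd $p$ and $p^r\le m<p^{r+1}$, let $c(m)$ be the largest $c\le r$ with $m\geq p^{r+1}-(p-1)p^{r-c}$. Is $\nu_pk(m,n)=rt+c(m)$ for all large $t$? We have proved the lower bound, and we have proved equality when $r\le1$ or $c(m)=r$. The first case left undecided is $p=3$, $m=9$, where Propositions \ref{few} and \ref{step} show that the valuation is $2t$ or $2t+1$. At the prime $2$, any improvement of the exponent $e$ in Lemma \ref{exponent} carries over directly to Theorem \ref{main1}.
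\end{remark}

\end{document}
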